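# Diffusion on tree-like fractals with arbitrary cells: spectral dimension and local limit law

Claude

*Autonomous unpublished manuscript*

**Abstract.** We find the asymptotic return probability of the simple random walk on $NT_D$ lattices built from an arbitrary finite cell, with arbitrary integer growth factors on the branches. On transient lattices the spectral dimension is fixed by the way electric current divides among the branches. It is in general smaller than the fractal dimension, although diffusion is normal. This corrects the published value for polygon lattices, whose error is unbounded in the number of sides. The amplitude of the return probability converges when the growth factors are incommensurable, and it always oscillates when they are equal.

## 1. Introduction

The spectral dimension $\tilde d$ of a graph governs the decay $t^{-\tilde d/2}$ of the probability $P_O(t)$ that a random walker is back at its origin after $t$ steps. Exact non-integer values above 2 are scarce, and the $NT_D$ trees are a standard source of them [1]. Burioni, Cassi, Pirati and Regina [2] extended this family by a cutting-decimation argument. For trees, polygons and simplexes, with $K$ cells attached to each cell and lengths growing by a factor $n$, they found $\tilde d=1+\ln K/\ln n$. This is also the fractal dimension $d_f$. The same formulas appear in the review [3].

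The closest rigorous results rely on symmetry. Frank and Kovařík [4] obtained two-sided heat kernel bounds on spherically symmetric metric trees. Grabner and Woess [5] and Krön and Teufl [6] proved log-periodic local limit laws on symmetric self-similar graphs, all of them recurrent. For general trees of polynomial growth, recent work [7] gives thresholds for transience and, under regularity assumptions, for strong transience.

In this paper we assume no symmetry, and we let each branch have its own growth factor $n_i$. We prove that

$$P_O(t)+P_O(t+1)=t^{-\tilde d/2}\big(\Phi(\ln t)+o(1)\big),$$

where $\Phi$ is positive and periodic or constant. On recurrent lattices $\tilde d=d_f$. On transient ones $\tilde d$ solves $\sum_i w_i^2n_i^{\tilde d-1}=1$, where $w_i$ is the fraction of current that leaves through the $i$-th branch. The tree and simplex exponents of [2] follow. The polygon exponent turns out to be incorrect for every transient lattice whose polygons have at least four sides.

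Several tools are borrowed. Cutting-decimation comes from [1,2], and the passage from discrete to metric graphs from [8]. Equations like our (4) were used for waves on contracting trees in [9]. Renewal arguments on fractals go back to [10], and Tauberian arguments based on reversibility appear in [11]. The drop of $\tilde d$ below $d_f$ is related to the dimension drop of harmonic measure [12].

## 2. Random walks on $H$-$NT_D$ via exact cutting-decimation

Take a finite connected graph $H$, the *cell*, with $|H|$ links and a root $o$ of degree $\delta$. Choose $K\ge2$ vertices $a_1,\dots,a_K\neq o$, the *ports*, with repetitions allowed. Choose also integers $n_1,\dots,n_K\ge2$.

For a word $u=i_1\cdots i_j$ put $n_u=n_{i_1}\cdots n_{i_j}$, and let $H_u$ be $H$ with every link replaced by a chain of $n_u$ links. Glue the root of $H_{ui}$ to the port $a_i$ of $H_u$. We call the resulting graph $G$ an $H$-$NT_D$ lattice. Its origin $O$ is the root of $H_\emptyset$. The lattices of [2] have all $n_i=n$, with $H$ a link, a cycle or a complete graph.

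Define $D$ and $\rho$ by

$$\sum_i n_i^{-D}=1,\qquad \rho=\sum_i n_i^{-1}.\tag{1}$$

We write $\asymp$ for equality up to bounded positive factors. For $u\ne\emptyset$ the points of $H_u$ lie at distance $\asymp n_u$ from $O$. The minimal words with $n_u>r$ satisfy $\sum n_u^{-D}=1$, so there are $\asymp r^D$ of them, and also $\asymp r^D$ words with $n_u\le r$. The ball of radius $r$ therefore has volume $\asymp r^{d_f}$, with $d_f=1+D$.

For $\kappa>0$ set

$$q_\kappa(a,b)=\tfrac12\tanh\tfrac\kappa2\,(a+b)^2+\tfrac12\coth\tfrac\kappa2\,(a-b)^2,\qquad m(\kappa)=\inf_{f(O)=1}\sum_{xx'}q_\kappa(f_x,f_{x'}),\tag{2}$$

where the sum runs over the links of $G$. The matrix of this quadratic form has entries $\deg(x)\coth\kappa$ on the diagonal and $-1/\sinh\kappa$ on the links. The $(O,O)$ entry of its inverse is $1/m$. Writing $\tilde P_O(\lambda)=\sum_t P_O(t)\lambda^t$, and using the spectral representation $P_O(t)=\int_0^\pi\cos^t\theta\,d\mu(\theta)$, we get

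$$\frac1{m(\kappa)}=\frac{\tanh\kappa}{\delta}\,\tilde P_O\Big(\frac1{\cosh\kappa}\Big)=\frac1\delta\int\frac{\sinh\kappa\,d\mu(\theta)}{\cosh\kappa-\cos\theta}.\tag{3}$$

Thus $m$ is holomorphic and $2\pi i$-periodic for $\mathrm{Re}\,\kappa>0$, with positive real part. Also $m\ge1$ for real $\kappa$, because $G$ contains a half-line, for which $m=1$.

The quantity $\kappa q_\kappa(a,b)$ is the minimum of $\int_0^1(\varphi'^2+\kappa^2\varphi^2)$ with end values $a,b$. Minimizing over the inner sites of a chain of $n$ links therefore gives exactly $q_{n\kappa}$. If we cut $G$ at the ports of the first cell, the $i$-th branch is $G$ dilated by $n_i$, and it contributes $m(n_i\kappa)f(a_i)^2$ to (2). In terms of $z=\kappa^2$ and $M(z)=\kappa m(\kappa)$ we obtain the exact equation

$$M(z)=F(z,y),\qquad y_i=M(n_i^2z)/n_i.\tag{4}$$

Here, with $A=\kappa\coth\kappa$ and $B=\kappa/\sinh\kappa$,

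$$F(z,y)=\min_{f(o)=1}\Big\{A\sum_{x\in H}\deg_H(x)f_x^2-2B\sum_{xx'\in H}f_xf_{x'}+\sum_i y_if(a_i)^2\Big\}.\tag{5}$$

Let $f_i$ denote the value of the minimizer at $a_i$. We need three properties of $F$.

**(F1)** $F$ and the $f_i$ are analytic near every point of $[0,\infty)^{K+1}$. Moreover $0<f\le1$ and $\partial F/\partial y_i=f_i^2$. Indeed $A$ and $B$ are analytic in $z$, the form is positive definite on functions vanishing at $o$, and $A\ge B>0$ gives a maximum principle.

**(F2)** $F=\sum_i y_if_i+(A-B)\sum_x\deg_H(x)f_x$, and the last term lies in $[0,|H|z]$. This follows by summing the stationarity equations, since $A-B=\kappa\tanh(\kappa/2)\le z/2$.

**(F3)** Every partial derivative of $F$ of order $j\ge1$, multiplied by $(-1)^{j-1}$, is nonnegative. To see this, put $y(x)=\sum_{a_i=x}y_i$ and expand in walks $o,x_1,\dots,x_l,o$ with all $x_j\ne o$:

$$F=\delta A-\sum_{\rm walks}B^{l+1}\prod_{j=1}^l\frac1{\deg_H(x_j)A+y(x_j)}.$$

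Since $A=1+\sum_{l\ge1}2z/(z+\pi^2l^2)$ and $B=\prod_{l\ge1}(1+z/\pi^2l^2)^{-1}$, both $A'$ and the weight of each walk are completely monotone.

The partial fraction expansion of the kernel in (3) gives

$$R(z):=\frac1{M(z)}=\frac2\delta\sum_{l\in\mathbb Z}\int\frac{d\mu(\theta)}{z+(\theta+2\pi l)^2}=:\int\frac{d\sigma(E)}{z+E}.\tag{6}$$

On $[0,\pi^2)$ the measure $\sigma$ is the image of $2\mu/\delta$ under $E=\theta^2$. For large $E$ we have $\sigma[0,E]=O(\sqrt E)$.

The reciprocal of a Stieltjes function is a complete Bernstein function [13, Ch. 6–7]. As $M\sim\delta\sqrt z$ at infinity, this means that $M(z)=M(0^+)+\int z(z+E)^{-1}d\nu(E)$ for a nonzero measure $\nu$ on $(0,\infty)$. Hence $(-1)^{j-1}M^{(j)}>0$ for $j\ge1$, and for $j\ge0$

$$z|M^{(j+1)}|\le(j+1)|M^{(j)}|,\qquad z|R^{(j+1)}|\le(j+1)|R^{(j)}|.\tag{7}$$

We now compute $M(0^+)$, the conductance from $O$ to infinity. Let $h_i(c)$ be the value of $f_i$ at $z=0$, $y_j=c/n_j$. By the maximum principle it decreases strictly from 1 to 0 as $c$ goes from 0 to $\infty$. By (F2), the right side of (4) at this point is $c\sum_i h_i(c)/n_i$.

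If $\rho\le1$, the only fixed point is $c=0$. So $M(0^+)=0$, and the walk is recurrent by (3). If $\rho>1$, there is exactly one $C>0$ such that

$$\sum_i h_i/n_i=1,\qquad h_i:=h_i(C)\in(0,1).\tag{8}$$

Monotonicity in (4) gives $M(z)\ge F\big(0,(M(z)/n_i)_i\big)$, which forces $M(z)\ge C$. So $M(0^+)=C$ and the walk is transient. The $h_i$ are the potentials at the ports when $O$ is held at potential 1, and $w_i=h_i/n_i$ is the fraction of current entering branch $i$.

## 3. Return probabilities via renewal equations

Put $s=\ln(1/z)$ and $\ell_i=2\ln n_i$, and let $\Gamma\subset\mathbb R$ be the closed group generated by the $\ell_i$. Then $\Gamma=\mathbb R$ unless all the $n_i$ are powers of one integer. We use the Choquet–Deny theorem [14] in the following form: if $b_i>0$ and $\sum b_i=1$, every bounded continuous solution of $U(s)=\sum b_iU(s-\ell_i)$ on $\mathbb R$ is $\Gamma$-invariant.

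**Lemma.** *Let $U\ge0$ be continuous on $(0,\infty)$, and suppose that for small $z$*

$$U(z)\le\sum_i b_i(z)U(n_i^2z)+e(z),\qquad b_i(z)\ge0,\quad 0\le e(z)=O(s^{-2}).$$

*(i) If $\sum b_i(z)\le1+O(s^{-2})$, then $U$ is bounded as $z\to0$.*

*(ii) Suppose that equality holds, that $\sum b_i(z)=1+O(s^{-2})$, that each $b_i(z)$ has a positive limit, and that $U>0$ with $\ln U$ Lipschitz in $s$. Then $U(z)=\Psi(\ln z)+o(1)$, with $\Psi$ continuous, positive and $\Gamma$-invariant.*

*Proof.* Regard $U$ as a function of $s$. Let $\Lambda$ be $\mathbb R$ or a coset of $\Gamma$. For large $s_0$, let $u_-$ and $u_+$ be the infimum and supremum of $U$ on $\Lambda\cap[s_0-\max\ell_i,s_0]$. Advance from $s_0$ in steps of length $\min\ell_i$. The errors sum to $O(1/s_0)$, so on $\Lambda\cap[s_0,\infty)$

$$(1-O(1/s_0))\,u_-\le U\le(1+O(1/s_0))\,u_++O(1/s_0),\tag{9}$$

the lower bound being valid in case (ii). Taking $\Lambda=\mathbb R$ proves (i), and shows in case (ii) that $U\asymp1$.

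In case (ii) the translates of $U$ are then equicontinuous. Each of their limits as $s\to\infty$ is $\Gamma$-invariant, by Choquet–Deny. So on each coset $u_+-u_-\to0$ as $s_0\to\infty$, and (9) shows that $U$ converges along the coset. Equicontinuity and compactness of $\mathbb R/\Gamma$ make the limit continuous and the convergence uniform. ∎

We apply the Lemma in each of the three regimes. The Lipschitz condition always follows from (7).

**The case $\rho<1$.** Put $\tilde d=1+D$, $\alpha=(1-D)/2$ and $U=z^{-\alpha}M$. By (F2),

$$U(z)=\sum_i f_i\,n_i^{-D}\,U(n_i^2z)+e(z),\qquad 0\le e\le|H|z^{1-\alpha}.$$

Part (i) gives $M=O(z^\alpha)$, so $f_i=1-O(z^\alpha)$ by (F1). Part (ii) then gives $R=z^{-\alpha}(1/\Psi+o(1))$.

**The case $\rho=1$.** Put $\tilde d=2$. Near the origin $f_i=1-\sum_j g_{ij}y_j+O(z+|y|^2)$. Here $g_{ij}\ge0$ is the Green function of $H$ grounded at $o$, evaluated at $a_i,a_j$, and $g_{ii}>0$. By (7), $y_i\asymp M(z)$. Then (4) and (F2) give

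$$\sum_i n_i^{-1}\big(M(n_i^2z)-M(z)\big)=\sum_{ij}g_{ij}y_iy_j+O(z+M^3).\tag{10}$$

The terms on the left are positive, and $z\le M^2$ because $m\ge1$. So each term is $O(M^2)$. This means $R(z)-R(n_i^2z)=O(1)$, whence $R=O(s)$.

It follows that $z=o(M^3)$, so the right side of (10) is $\asymp M^2$. For the largest $n_i$ the difference $R(z)-R(n_i^2z)$ is then bounded below, and $R\asymp s$. Consequently

$$w_i(z):=f_iy_i/M(z)=1/n_i+O(1/s),\qquad \sum_i w_i(z)=1+O(zs).$$

Differentiating (4), we find that $U=-zR'=zM'/M^2$ satisfies

$$U(z)=\sum_i n_iw_i(z)^2\,U(n_i^2z)+z\,\partial_zF/M^2.$$

The last term is nonnegative and $O(zs^2)$. The errors of order $1/s$ cancel in the sum of the coefficients:

$$\sum_i n_iw_i(z)^2=\sum_i n_i\big(w_i(z)-1/n_i\big)^2+2\sum_i w_i(z)-1=1+O(s^{-2}).$$

Part (ii) gives $|R'|=z^{-1}(\Psi+o(1))$.

**The case $\rho>1$.** By (8), $\sum h_i^2/n_i<1$. So there is a unique $\alpha>0$ with

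$$\sum_i h_i^2n_i^{2\alpha-1}=1,$$

and we put $\tilde d=2+2\alpha$. Using the minimizer at $z=0$ as a trial function in (5), we get

$$0\le M(z)-C\le\sum_i h_i^2n_i^{-1}\big(M(n_i^2z)-C\big)+O(z).$$

Part (i) gives $M-C=O(z^\eta)$ for $0<\eta<\min(1,\alpha)$. Hence $f_i=h_i+O(z^\eta)$.

Now differentiate (4) $j\ge1$ times. By (F3) and the signs of the derivatives of $M$, every term in Faà di Bruno's formula has the sign $(-1)^{j-1}$. Therefore

$$|M^{(j)}(z)|=\sum_i f_i^2n_i^{2j-1}\,|M^{(j)}(n_i^2z)|+T_j(z),\qquad T_j\ge0.\tag{11}$$

Here $T_j$ is a polynomial with bounded coefficients in the $M^{(l)}(n_i^2z)$, $1\le l<j$.

We claim that $M^{(j)}=O(z^{-\epsilon})$ for $1\le j\le\alpha$ and every $\epsilon>0$. By induction $T_j=O(z^{-\epsilon/2})$. For $U=z^\epsilon|M^{(j)}|$, the sum of the coefficients in (11) tends to $\sum h_i^2n_i^{2(j-\epsilon)-1}<1$. Part (i) proves the claim.

Finally take $N=\lfloor\alpha\rfloor+1$ and $U=z^{N-\alpha}|M^{(N)}|$. The coefficients are $h_i^2n_i^{2\alpha-1}+O(z^\eta)$, and the remainder is nonnegative and $O(z^{N-\alpha-\epsilon})$. Part (ii) applies. Since $R^{(N)}=-M^{(N)}/M^2+O(z^{-\epsilon})$, we get $|R^{(N)}|=z^{\alpha-N}(\Psi/C^2+o(1))$.

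**From $z$ to $t$.** In all three cases, with $N=\lfloor\tilde d/2\rfloor$, we have shown that

$$\int\frac{d\sigma(E)}{(z+E)^{N+1}}=z^{\tilde d/2-N-1}\big(\Psi_*(\ln z)+o(1)\big),\tag{12}$$

with $\Psi_*$ continuous, positive and $\Gamma$-invariant. In particular $\sigma[0,E]\le{\rm const}\,E^{\tilde d/2}$ for small $E$. The same bound holds for large $E$ because $\tilde d>1$.

The measures $\sigma_\tau(\cdot)=\tau^{-\tilde d/2}\sigma(\tau\,\cdot)$ all obey this bound. Let $\tau\to0$ with $\ln\tau\in\Gamma$. As $N+1>\tilde d/2$, every vague limit satisfies (12) without the error term. This transform is an iterated Laplace transform, so it determines the measure. Hence $\sigma_\tau$ converges to a nonzero measure $\sigma_\infty$, which is invariant under these rescalings. The function

$$\Phi(\ln t)=\delta\,t^{\tilde d/2}\int e^{-tE/2}\,d\sigma_\infty(E)\tag{13}$$

is thus positive, analytic and $\Gamma$-invariant. If it is constant, then $d\sigma_\infty\propto E^{\tilde d/2-1}dE$ and $\Psi_*$ is constant too.

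Write $P_O(t)+P_O(t+1)=\int(1+\cos\theta)\cos^t\theta\,d\mu$, and choose $\ln\tau\in\Gamma$ with $t\tau\in[1,n_1^2]$. For $\theta\le\pi/2$ we have $\cos\theta\le e^{-\theta^2/2}$. Substituting $\theta^2=\tau E$, we see that this range contributes $t^{-\tilde d/2}(\Phi(\ln t)+o(1))$.

For the range $\theta>\pi/2$, take an odd $t'\in[t/2-2,t/2]$. Since $P_O(t')\ge0$,

$$\int_{\theta>\pi/2}|\cos\theta|^{t'}d\mu\le\int_{\theta\le\pi/2}\cos^{t'}\theta\,d\mu=O(t^{-\tilde d/2}).$$

The remaining factor $(1-|\cos\theta|)|\cos\theta|^{t-t'}$ is $O(1/t)$, so this range is negligible. As $0\le P_O(2t+1)\le P_O(2t)$, we have proved the main result.

**Theorem 1.** *On every $H$-$NT_D$ lattice,*

$$P_O(t)+P_O(t+1)=t^{-\tilde d/2}\big(\Phi(\ln t)+o(1)\big),\qquad P_O(2t)\asymp t^{-\tilde d/2}.$$

*If $\rho\le1$, then $\tilde d=d_f$. If $\rho>1$, then $\tilde d>2$ is the unique solution of*

$$\sum_i h_i^2\,n_i^{\tilde d-3}=1,\quad\text{that is,}\quad\sum_i w_i^2\,n_i^{\tilde d-1}=1,\tag{14}$$

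*with $h_i$ given by (8). The function $\Phi$ is positive, analytic and has the periods $2\ln n_i$. It is therefore constant if the $n_i$ are not all powers of one integer.*

On bipartite lattices $P_O(2t+1)=0$, and the theorem gives the asymptotics of $P_O(2t)$ itself.

## 4. Random walks on $nNT_D$ and $p$-polygon $NT_D$ via current conservation

Let $\rho>1$. Since $\sum w_i=1$, the Cauchy–Schwarz inequality and (14) give $1\le\sum_i n_i^{1-\tilde d}$. Comparing with (1),

$$\tilde d\le d_f,\qquad\text{with equality if and only if } w_i=n_i^{-D}\text{ for all }i.\tag{15}$$

When all $n_i=n$, equation (14) becomes

$$\tilde d=1-\frac{\ln\sum_i w_i^2}{\ln n}.\tag{16}$$

For $nNT_D$ trees, triangles and simplexes, symmetry gives $w_i=1/K$, and we recover the exponents of [2].

Trees with unequal growth factors already behave differently. If $H$ is one link, then $h_i=1/\rho$, and $\tilde d$ solves $\sum n_i^{\tilde d-3}=\rho^2$. By (15), $\tilde d<d_f$ unless all the $n_i$ agree.

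Now let $H$ be a $p$-cycle with $k$ ports at each vertex $j=1,\dots,p-1$, the root being $j=0$. Assume transience, that is, $k(p-1)>n$. The potentials solve $(2+kC/n)h_j=h_{j-1}+h_{j+1}$ with $h_0=h_p=1$. Hence

$$h_j=\frac{\cosh((j-p/2)\omega)}{\cosh(p\omega/2)},\qquad 2\cosh\omega=2+\frac{kC}{n}.$$

Put $v=1+n/k$ and $x=\tanh(\omega/2)$. Summing the geometric series in (8) and (14), we find that $\omega>0$ is determined by $\tanh(p\omega/2)=vx$, and that

$$\tilde d_p=3-\frac1{\ln n}\,\ln\Big[\frac k2\Big(p(1-v^2x^2)+v(1+x^2)-2\Big)\Big].\tag{17}$$

For $p\ge4$ we have $h_1>h_2$. By (15), $\tilde d_p$ is then strictly smaller than the value $1+\ln(k(p-1))/\ln n$ given in [2,3].

The discrepancy has a simple source. In [2] the generating function of the polygon is replaced by its pole at $\lambda=1$. It is then evaluated at an effective argument that tends to 1 only if the branches are recurrent.

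The lattice drawn in Fig. 3 of [2] has $p=4$, $k=1$, $n=2$. There $C=\sqrt{13}-3$, $h_1=h_3=(5-\sqrt{13})/2$ and $h_2=\sqrt{13}-3$. So

$$\tilde d=3-\log_2\big(41-11\sqrt{13}\big)\approx2.579,\qquad\text{while}\qquad 1+\log_23\approx2.585 .$$

The gap becomes arbitrarily large for large polygons. As $p\to\infty$ with $k,n$ fixed, $\omega$ increases, $x\to1/v$, and $p(1-v^2x^2)\to0$. Thus

$$\lim_{p\to\infty}\tilde d_p=1+\frac{\ln\big(2(n+k)\big)}{\ln n},\qquad\text{whereas}\qquad d_f\to\infty.\tag{18}$$

In [2] normal diffusion was inferred from $\tilde d=d_f$, so it needs a new proof. We give one for every $H$-$NT_D$ lattice. Let $r$ be the distance from $O$ and $\mathsf P$ the transition operator.

For the upper bound, let $\psi$ equal 1 at $O$ and $n_u^2$ at the non-root vertices of $H$ in $H_u$. Interpolate along each chain with the profile $3\zeta^2-2\zeta^3$, $\zeta\in[0,1]$, which has zero slope at both ends. Then $\psi\asymp1+r^2$ and $\mathsf P\psi-\psi$ is bounded. Hence $\langle r^2(t)\rangle=O(t)$.

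For the lower bound, view the links of $H$ as unit segments and put $J=|H|/(\sum n_i-1)$. Let $\chi$ be continuous, with $\chi(o)=0$ and $\chi''=1$ on each segment. Require the outgoing slopes to sum to $J$ at $o$, and to $-J\sum_{a_i=x}n_i$ at each vertex $x\ne o$. These sums total $-|H|$, so $\chi$ exists.

On $H_u$ take $\psi=n_u^2\chi(\cdot/n_u)$ plus the constant that makes $\psi$ continuous. The slopes cancel at every junction other than $O$, where their sum is positive. So $\mathsf P\psi-\psi\ge1/2$, while $|\psi|\le{\rm const}\,(1+r^2)$. Together the two bounds give

$$\langle r^2(t)\rangle\asymp t.\tag{19}$$

## 5. Log-periodic oscillations via analytic continuation

Let all $n_i=n$, and suppose that $\Phi$ is constant, so that $\Psi_*$ is constant. We will reach a contradiction by continuing $m$ around $\kappa=0$. Put $\mathcal F(z,c)=F(z;c/n,\dots,c/n)$. By (4), the map

$$S(z,c)=\big(z/n^2,\ \mathcal F(z/n^2,c)\big)$$

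sends $(z,M(z))$ to $(z/n^2,M(z/n^2))$. We use the classical Poincaré–Dulac and Fatou coordinates for $S$.

**The case $K\ne n$.** Set $C=0$ if $K<n$. The fixed point $(0,C)$ has multipliers $n^{-2}$ and $n^{-2\alpha}$, with $\alpha$ as in Section 3. There is a holomorphic germ $\Theta$, vanishing at $(0,C)$ and with $\partial_c\Theta=1$ there, such that

$$\Theta\circ S=n^{-2\alpha}(\Theta+\beta z^\alpha),$$

where $\beta=0$ unless $\alpha$ is an integer. Indeed, on the monomials $z^a(c-C)^b$ this equation is triangular. Its diagonal entries $n^{-2a-2\alpha b}-n^{-2\alpha}$ vanish only for $(a,b)=(0,1)$ and $(\alpha,0)$. So it can be solved up to a remainder $\mathcal E$ of arbitrarily high order. Adding the convergent series $\sum_{j\ge0}n^{2\alpha(j+1)}\mathcal E\circ S^j$ removes the remainder.

For small $z>0$, the function $\xi(z)=\Theta(z,M(z))$ is $z^\alpha$ times a smooth periodic function of $\ln z$, plus a multiple of $\beta z^\alpha\ln z$. So $z^{N-\alpha}\xi^{(N)}$ is periodic in $\ln z$. Inverting $\Theta$ gives

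$$M=\Xi_0(z)+\xi+\xi\,\Xi_1(z,\xi),$$

with $\Xi_0,\Xi_1$ holomorphic, $\Xi_0(0)=C$ and $\Xi_1(0,0)=0$. Hence $M^{(N)}=\xi^{(N)}+o(z^{\alpha-N})$.

By our assumption, the periodic function $z^{N-\alpha}\xi^{(N)}$ has a nonzero limit, so it is constant. Thus $\xi$ is a polynomial plus a multiple of $z^\alpha$ or $z^\alpha\ln z$. The last display now continues $M$ to small sectors of any opening on the Riemann surface of $\ln z$. There $M\to C$ if $K>n$, and $M\sim{\rm const}\,z^\alpha$ with a positive constant if $K<n$.

**The case $K=n$.** Use the coordinate $X=1/c$ on the domain $\mathrm{Re}\,X>X_0$, $|z|<|X|^{-4}$. There $S$ acts as

$$X\mapsto X+Q+Q'/X+O(|X|^{-2}),\qquad Q=n^{-2}\sum_{ij}g_{ij}>0.$$

For large $X_0$ the domain is forward invariant. If $\Theta_0=X-(Q'/Q)\ln X$, then $\mathcal E=\Theta_0\circ S-\Theta_0-Q$ is $O(|X|^{-2})$. Therefore

$$\Theta=\Theta_0+\sum_{j\ge0}\mathcal E\circ S^j=\Theta_0+O(1/\mathrm{Re}\,X)$$

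is holomorphic and satisfies $\Theta\circ S=\Theta+Q$.

It follows that $\xi(z)=\Theta(z,R(z))$ equals $c_1\ln(1/z)$ plus a periodic function of $\ln z$, with $c_1=Q/(2\ln n)$. By our assumption $zR'$ converges. So $\xi(\tau z)-\xi(z)=R(\tau z)-R(z)+o(1)$ converges for every $\tau>0$, and the periodic part must be a constant $c_0$.

Rouché's theorem gives a unique solution of $\Theta(z,X)=c_1\ln(1/z)+c_0$ in the disc $|X-c_1\ln(1/z)|<\frac12c_1\ln(1/|z|)$. This solution continues $R$ to small sectors of any opening, with $R\sim c_1\ln(1/z)$.

**The contradiction.** In both cases $m=M/\kappa$ extends holomorphically, without zeros, to small sectors of any opening, and

$$\arg m(\kappa)=-\gamma\arg\kappa+o(1),\qquad\gamma=\min(1,D)\in(0,1].\tag{20}$$

Choose $\phi>0$ with $\cos\phi<0$ and $\cos\gamma\phi<0$. For $\gamma=1$ take $\phi=\pi$. For $\gamma<1$ such a $\phi$ exists because the interval $(\pi/2\gamma,\,3\pi/2\gamma)$ is longer than $\pi$. Fix a sector containing the directions $0$, $\pi/2$ and $\phi$.

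For small $\theta>0$ the function $\mathrm{Re}\,m(i\theta)$ is continuous and nonnegative. It cannot vanish identically: by Stieltjes inversion $\sigma$ would then have no mass in some interval $(0,E_0)$, contrary to (12). By density there is a point $\kappa_0=2\pi il/n^j$ in the sector, with $l,j$ positive integers, at which $\mathrm{Re}\,m(\kappa_0)>0$.

Write (4) as $m(\kappa)=\mathcal R(\kappa,m(n\kappa))$. Here $\mathcal R(\kappa,w)$ is the Schur complement at $o$ of the matrix $L$ of the form $\sum_{xx'\in H}q_\kappa+w\sum_if(a_i)^2$. It is rational in $w$ and meromorphic in $\kappa$.

If $\mathrm{Re}\,\kappa$ and $\mathrm{Re}\,w$ are both positive or both negative, then (2) shows that $\mathrm{Re}\,L$ is definite with that sign. We have $\mathcal R=f^*Lf$, where $f(o)=1$ and $Lf$ vanishes off $o$. So $\mathcal R$ is then finite, and its real part has that same sign.

For $\kappa=\kappa_0+\epsilon/n^j$ with $\epsilon>0$, iteration and the periodicity of $m$ give

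$$m(\kappa)=\mathcal R\Big(\kappa,\mathcal R\big(n\kappa,\dots,\mathcal R(n^{j-1}\kappa,m(\epsilon))\dots\big)\Big).$$

Both sides are meromorphic for small $\epsilon$ in the sector, so the identity persists at $\arg\epsilon=\phi$. There $\mathrm{Re}\,\kappa<0$, and $\mathrm{Re}\,m(\epsilon)<0$ by (20). The right side thus has negative real part. But the left side tends to $m(\kappa_0)$ as $\epsilon\to0$, which has positive real part. This contradiction proves the following.

**Theorem 2.** *If all the $n_i$ are equal, then $\Phi$ is not constant, whatever the cell. In particular $t^{\tilde d/2}\big(P_O(t)+P_O(t+1)\big)$ has no limit on any lattice of [2] with $K\ge2$.*

## 6. Conclusions

The spectral dimension of every $H$-$NT_D$ lattice is determined by one finite electrical network problem, through (1), (8) and (14). For equal growth factors, (16) says that on a transient lattice $\tilde d-1$ is the correlation dimension of the measure with weights $w_i$ on the ends of the graph. The fractal dimension only counts those ends.

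By (19) the walk dimension is always $d_w=2$. The Alexander–Orbach relation $\tilde d=2d_f/d_w$ [15] therefore holds exactly for the recurrent lattices and for the transient ones with $w_i=n_i^{-D}$. By (18) it can fail by an arbitrarily large amount.

The amplitude $\Phi$ is constant for incommensurable growth factors and non-constant for equal ones. When the factors are unequal powers of one integer, Theorem 1 shows that $\Phi$ is periodic, but we have not proved that it is non-constant.
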